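\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\SEQ}[4]{{\langle #1 ; #2 : #3 ; #4 \rangle}}
\newcommand{\SM}[2]{{\langle #1 ; #2 \rangle}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\title[Conolly-Like Solutions in Arbitrary Arity]{Conolly-Like Solutions of Nested Recurrence Relations of Arbitrary Arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the $(\alpha,\beta)$-Conolly sequence each positive integer $m$ is repeated $\alpha+\beta r_m$ times, where $r_m$ is the ruler function. Erickson, Isgur, Jackson, Ruskey and Tanny determined when this sequence solves a recursion $R(n)=\sum_{i=1}^kR(n-s_i-\sum_{j=1}^{p_i}R(n-a_{ij}))$ with $k=2$ and $p_1=p_2$. We treat all $k$ and all $p_i$. For $\beta=0$ the possible orders correspond to exact covering systems. For $\beta>0$ they must satisfy a Kraft equality, which is also sufficient when $\alpha+2\beta\ge\beta^2$, but not in general. We prove that for each pair with $\beta>0$ there are only finitely many such recursions, all arities taken together, and that they can be listed effectively. For $k=2$ we characterize them by a test on the first twelve runs of the sequence. This proves two conjectures of those authors: the finiteness conjecture, and the conjecture that the Conolly sequence solves exactly two 2-ary recursions of order 1. Their conjectured list of 180 recursions of order 2 turns out to omit exactly one.
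\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the nested recurrence relations
\begin{equation}\label{eq:rec}
R(n)=\sum_{i=1}^kR\Bigl(n-s_i-\sum_{j=1}^{p_i}R(n-a_{ij})\Bigr)
\end{equation}
with integer parameters $k\ge2$, $p_i\ge1$, $s_i\ge0$ and $a_{ij}\ge1$. As in \cite{EIJRT}, we call $k$ the \emph{arity} and $(p_1,\ldots,p_k)$ the \emph{order}, speak of order $p$ when every $p_i$ equals $p$, and abbreviate \eqref{eq:rec} to
\[
\langle s_1;a_{11},\ldots,a_{1p_1}:\cdots:s_k;a_{k1},\ldots,a_{kp_k}\rangle .
\]
We identify recursions that differ only by a rearrangement of the sums.

The model example is Conolly's recursion $\SEQ{0}{1}{1}{2}$ with $R(1)=1$ and $R(2)=2$ \cite{Con}. Its solution is nondecreasing and takes the value $m$ exactly $r_m$ times, where $r_m-1$ is the exponent of 2 in $m$ \cite{JR}. For integers $\beta\ge0$ and $\alpha>-\beta$, the \emph{$(\alpha,\beta)$-Conolly sequence} is the nondecreasing sequence that takes each value $m\ge1$ exactly $\alpha+\beta r_m$ times. A recursion is \emph{$(\alpha,\beta)$-Conolly} if it generates this sequence from some set of initial conditions. Throughout we put
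\[
\gamma=\alpha+\beta,\qquad q=\alpha+2\beta .
\]

These notions are due to Erickson, Isgur, Jackson, Ruskey and Tanny \cite{EIJRT}. Their main result \cite[Theorem 4.1]{EIJRT}, proved with labelled trees, is that an $(\alpha,\beta)$-Conolly recursion with $k=2$ and $p_1=p_2$ exists exactly when $\alpha$ is even. For $\beta=0$, where the sequence is $\lceil n/q\rceil$, they found all such recursions. For $\beta>0$ they conjectured that each arity and order admits only finitely many, and they conjectured complete lists for the 2-ary recursions of orders 1 and 2. They left the existence problem open for $k>2$.

Two later papers deal with higher arity. Isgur, Kuznetsov and Tanny \cite{IKT} showed that $\lceil n/q\rceil$ solves a $q$-ary recursion of order $q-1$. They also reduced the case $\beta=0$ with any one given order to a finite search, which they ran for a number of orders with $q\le7$. Isgur, Kuznetsov, Rahman and Tanny \cite{IKRT} solved $k$-ary families whose frequency sequences combine a constant with the frequency sequence of the $k$-ary Conolly sequence of \cite{RD}. For $k>2$ the latter is a base $k$ analogue of $r_m$, so these solutions are not $(\alpha,\beta)$-Conolly with $\beta>0$.

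The tree method verifies a given recursion. We also need to exclude recursions, and for this we use the long runs of the sequence, which separate copies of its initial segments. Section \ref{sec:prelim} sets this up.

In Section \ref{sec:exist} we extend the existence theorem to all arities and orders (Theorem \ref{thm:exist}). The answer depends on the numbers $K_i=q/(q-p_i)$. For $\beta=0$ they must be the moduli of an exact covering system, apart from summands with $p_i=q$, and this suffices. For $\beta>0$ they must be powers of 2 with $\sum1/K_i=1$. This suffices when every $K_i\le(q/\beta)^2$, which is automatic if $q\ge\beta^2$.

In Section \ref{sec:bound} we prove the finiteness conjecture, for all arities at once and with an explicit bound on the parameters (Theorem \ref{thm:finite}). We then show that some restriction on the size of the $K_i$ in terms of $q/\beta$ is really needed for existence (Theorem \ref{thm:arity}).

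In Section \ref{sec:two} we characterize the 2-ary $(\alpha,\beta)$-Conolly recursions of every order for $\beta>0$ (Theorem \ref{thm:two}). This is a counterpart of \cite[Theorem 5.2]{EIJRT}, which was requested in the final section of that paper. In Section \ref{sec:enum} we deduce that the conjectured list for order 1 is correct, and that the list for order 2 becomes correct once $\SEQ{0}{7,9}{13}{20,22}$ is added. Section \ref{sec:conc} records what remains open.

\section{Runs and Regular Summands}\label{sec:prelim}

Let $A$ be the $(\alpha,\beta)$-Conolly sequence, and let $w(m)$ be the number of ones in the binary expansion of $m$. Since $r_1+\cdots+r_m=2m-w(m)$, the last $m$ in $A$ occurs at position
\[
N(m)=qm-\beta w(m).
\]
Let $P=\{N(m):m\ge0\}$. If $m$ has 2-adic valuation $L$, then the \emph{gap} $N(m)-N(m-1)$ equals
\[
G_L=\gamma+\beta L .
\]
It is convenient to shift $A$ and extend it by zero. For $n\in\mathbb Z$ put
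\[
C(n)=\#\{m\ge0:N(m)\le n\},\qquad C_M(n)=\min(C(n),M).
\]
Then $C(n)=A(n+1)$ for $n\ge0$, and $C(n)=0$ for $n<0$. For $m\ge1$ we have $C=m$ exactly on the run $W_m=[N(m-1),N(m))$. All intervals are intervals of integers.

\begin{lemma}\label{lem:C}
\begin{enumerate}
\item[(a)] $C(N(m)+x)\le m+C(x)$ for all $m\ge0$ and all $x$.
\item[(b)] $qC(x)>x+\beta w(C(x))$ for all $x$, and $qC(x)\le x+q+\beta L$ for $0\le x<N(2^L)$.
\item[(c)] Let $M$ be a power of $2$, let $m$ be a positive multiple of $M$, and let $G=N(m)-N(m-1)$. If $N(m-M)\le N(m)+x<N(m+M)$, then
\[
C(N(m)+x)=m+C_M(x)-C_M(-G-1-x).
\]
The lower restriction on $x$ is unnecessary when $m=M$. In particular, $C(N(m)+x)=m+C(x)$ for $-G\le x<N(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We always have $N(C(x))>x$, and $N(C(x)-1)\le x$ if $x\ge0$. This gives (b). As $w$ is subadditive, $N(m+C(x))\ge N(m)+N(C(x))>N(m)+x$, which gives (a). Part (c) holds because $N(m+d)=N(m)+N(d)$ and $N(m-1-d)=N(m)-G-N(d)$ for $0\le d<M$.
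\end{proof}

To a summand $\SM{s}{a_1,\ldots,a_p}$ we attach its \emph{argument} and its \emph{value},
\[
\kappa(n)=n-s-\sum_{j=1}^pC(n-a_j),\qquad T(n)=C(\kappa(n)).
\]
A subscript $i$ refers to the $i$th summand of \eqref{eq:rec}. That recursion is $(\alpha,\beta)$-Conolly if and only if, for all large $n$, every $\kappa_i(n)$ is nonnegative and
\begin{equation}\label{eq:sum}
T_1(n)+\cdots+T_k(n)=C(n).
\end{equation}

Note that $\kappa(n)\le\kappa(n-1)+1$. Hence
\begin{equation}\label{eq:rise}
T(n)>T(n-1)\quad\text{implies}\quad\kappa(n)=\kappa(n-1)+1=N(T(n)-1).
\end{equation}
If $p<q$, we call $K=q/(q-p)$ the \emph{modulus} of the summand, and the least $n_0$ with $T(n_0)>0$ its \emph{onset}. We have $\kappa(n_0-1)=-1$ and $n_0\ge s$, and $n_0=0$ if $s=0$.

For the rest of this section we consider a summand whose modulus is $K=2^e$. Then
\begin{equation}\label{eq:scale}
N(Ky)-pKy=N(y)\qquad(y\ge0).
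\end{equation}

\begin{lemma}\label{lem:kappa}
Let $M=2^L\ge K$.
\begin{enumerate}
\item[(a)] $\kappa(n+\ell)-\kappa(n)\ge\ell-pC(\ell-1)$ for $\ell\ge0$. In particular $\kappa(n+N(Ky))\ge\kappa(n)+N(y)$. If $K=2$, then also $\kappa(n+q)\ge\kappa(n)$.
\item[(b)] For $x\le N(M)$,
\begin{equation}\label{eq:echo}
\kappa(N(M)+x)=N(M/K)+\kappa(x)+\sum_jC_M(a_j-G_L-1-x).
\end{equation}
\item[(c)] If $n_0\le N(M)$ and $T(N(M)+n_0-1)\le M/K$, then $a_j<n_0+G_L$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\ell\le N(C(\ell-1))$, Lemma \ref{lem:C}(a) gives $C(z+\ell)\le C(z)+C(\ell-1)$ for all $z$. This proves the first claim of (a). The others follow from \eqref{eq:scale} and from $C(q-1)\le2$. Part (b) follows from Lemma \ref{lem:C}(c) with $m=M$, together with \eqref{eq:scale}. For (c), take $x=n_0-1$ in \eqref{eq:echo}. The left side is less than $N(M/K)$ and $\kappa(x)=-1$, so the sum vanishes.
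\end{proof}

For $M=2^L\ge K$, call the summand \emph{$M$-regular} if
\[
T(n)\le M/K\ \text{ for all }n<N(M)+n_0,\qquad T(n)\ge M/K\ \text{ for all }n\ge N(M-1).
\]
The next lemma does the work that tree pruning does in \cite{EIJRT}.

\begin{lemma}\label{lem:block}
Suppose the summand is $M$-regular, and let $m\ge0$ be a multiple of $M$. Then
\[
T(N(m)+x)=m/K+\min(T(x),M/K)\qquad\text{for }0\le x<N(m+M)-N(m).
\]
Consequently, a recursion is $(\alpha,\beta)$-Conolly if all its summands are $M$-regular and \eqref{eq:sum} holds for $0\le n<N(M)$.
\end{lemma}

\begin{proof}
Put $M'=M/K$. We have $n_0\le N(M-1)$, so Lemma \ref{lem:kappa}(c) gives $a_j<n_0+G_L\le N(M)$. Let $G$ and $G'$ be the gaps preceding $N(m)$ and $N(m+M)$, with $G=\infty$ if $m=0$. Both are at least $G_L$. The gaps preceding $N(m/K)$ and $N(m/K+M')$ are $G-e\beta$ and $G'-e\beta$. By Lemma \ref{lem:C}(c) and \eqref{eq:scale}, we have $\kappa(N(m)+x)=N(m/K)+D$, where
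\[
D=x-s-\sum_jC_M(x-a_j)+\sum_jC(a_j-G-1-x).
\]
The last sum vanishes if $x\ge n_0$ or $m=0$.

Case 1: $x<N(M)$. We first show that $D\ge-(G-e\beta)$, for which we may assume $m>0$. Put $x'=x+G-G_L\ge x$. Counting the points $N(d)$ with $d\ge M$ and with $d<M$ separately gives
\[
C(N(M)+x'-a_j)\ge C(x-a_j)+M-C(a_j-G-1-x).
\]
Therefore, by regularity,
\[
N(M')-G_L+e\beta=N(M'-1)\le\kappa(N(M)+x')\le N(M')+G-G_L+D,
\]
as claimed. If $x<n_0$, then $D\le\kappa(N(M)+x)-N(M')<0$ by \eqref{eq:echo} and regularity. If $x\ge n_0$, then $D=\kappa(x)<N(M')$. In both cases Lemma \ref{lem:C}(c) gives $T(N(m)+x)=m/K+C(D)=m/K+T(x)$.

Case 2: $x\ge N(M)$. Here $D\ge\kappa(x)\ge N(M'-1)$. Since $x-N(M)+1\le G'-G_L$, we also have
\[
D\le\kappa(N(M)-1)+G'-G_L<N(M')+G'-G_L=N(M'-1)+G'-e\beta .
\]
Thus $N(m/K)+D$ lies in $W_{m/K+M'}$, as required.

For the last assertion, \eqref{eq:sum} at $n=N(M-1)$ gives $\sum1/K_i=1$. Adding the formulas for the summands then gives $\sum_iT_i(N(m)+x)=m+C_M(x)=C(N(m)+x)$.
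\end{proof}

\section{Conolly-Like Recursions of Arbitrary Arity}\label{sec:exist}

An \emph{exact covering system} is a partition of $\mathbb Z$ into finitely many residue classes. Our existence theorem is the following.

\begin{theorem}\label{thm:exist}
Let $p_1,\ldots,p_k$ be positive integers, and put $K_i=q/(q-p_i)$ whenever $p_i<q$.
\begin{enumerate}
\item[(a)] Let $\beta=0$. An $(\alpha,0)$-Conolly recursion of order $(p_1,\ldots,p_k)$ exists if and only if every $p_i\le q$ and the numbers $K_i$ with $p_i<q$ are the moduli of an exact covering system.
\item[(b)] Let $\beta>0$. If an $(\alpha,\beta)$-Conolly recursion of order $(p_1,\ldots,p_k)$ exists, then
\begin{equation}\label{eq:kraft}
\text{every }p_i<q,\quad\text{every $K_i$ is a power of }2,\quad\text{and}\quad\sum_i1/K_i=1.
\end{equation}
\item[(c)] Let $\beta>0$. If \eqref{eq:kraft} holds and every $K_i\le(q/\beta)^2$, then such a recursion exists. In particular, \eqref{eq:kraft} is necessary and sufficient when $q\ge\beta^2$.
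\end{enumerate}
\end{theorem}

Our strategy for the constructions is to let each summand count the points $N(m)\le n$ with $m$ in one residue class. For modulus 2 this is the division into left and right leaves used in \cite{JR,EIJRT}, and as there we obtain the remaining summands by translation. The basic summand is supplied by the next lemma.

\begin{lemma}\label{lem:build}
Let $\beta>0$, and suppose that $K=2^e\ge2$ divides $q$ and that $K\le(q/\beta)^2$. Put $p=q-q/K$, $f(r)=N(r)-pr$ and $u=-\min_{0\le r<K}f(r)$. Then the summand $\SM{0}{u+1,u+2,\ldots,u+p}$ has value
\[
T(n)=\#\{m\ge0:K\mid m,\ N(m)\le n\}.
\]
\end{lemma}

\begin{proof}
Let $c=q/K$, so that $f(r)=cr-\beta w(r)$. This function is additive over binary digits. Hence its maximum and minimum on $0\le r<K$ differ by
\[
\Delta=\sum_{j=1}^e|q/2^j-\beta|=q-c+e\beta-2\sum_{j=1}^e\min(q/2^j,\beta).
\]
We claim that $\Delta<\gamma$, that is,
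\[
(e+1)\beta<q/2^e+2\sum_{j=1}^e\min(q/2^j,\beta).
\]
The right side increases with the real variable $q$, so it suffices to take $q=2^{e/2}\beta$. It then equals $(e+2-2^{-e/2})\beta$ for even $e$ and $(e-1+2\sqrt2-2^{-e/2})\beta$ for odd $e$. Both exceed $(e+1)\beta$, which proves the claim.

Let $\varphi(x)=x-\sum_{j=1}^pC(x-j)$, so that $\kappa(n)=u+\varphi(n-u)$ and
\[
\varphi(x)-\varphi(x-1)=1-\#\{m:N(m)<x\le N(m)+p\}.
\]
The gap preceding a point of positive even index is at least $q>p$. So for even $r$ we have $\varphi(N(r))=f(r)$ and $\varphi(N(r+1)+p)=f(r+1)$. Between these two arguments $\varphi$ is monotone, because its increments lie in $\{0,1\}$ if $p\le\gamma$ and in $\{0,-1\}$ if $p>\gamma$. After that it rises by 1 at each step until it reaches $f(r+2)$ at $N(r+2)$.

Since also $\kappa(n)=n$ for $n\le u$, it follows that $0\le\kappa(n)\le\Delta<\gamma$ for $0\le n\le u+N(K-1)+p$. Any remaining $n<N(K)$ lies on the last rising stretch. As $f(K)=\gamma$, we have there $0\le u+f(K-1)\le\kappa(n)=\gamma-N(K)+n<\gamma$.

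Thus $T=1$ on $[0,N(K))$. By Lemma \ref{lem:kappa}(a) we have $T(n+N(K))\ge T(n)$, so the summand is $K$-regular. Lemma \ref{lem:block} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Put $c_i=q-p_i$. By Lemma \ref{lem:C}(b), $C(n)=n/q+O(\log n)$, and so $\kappa_i(n)=c_in/q+O(\log n)$. Any $(\alpha,\beta)$-Conolly recursion therefore has $c_i\ge0$ and $\sum c_i=q$ (compare \cite[Theorem 2.1]{EIJRT}). Note also that adding $d$ to $s$ and to every $a_j$ changes the value of a summand from $T(n)$ to $T(n-d)$. We call this \emph{translation by $d$}.

\smallskip
(a) Suppose a recursion exists, and let $I=\{i:c_i>0\}$. For large $n$ we have $\kappa_i(n+q)=\kappa_i(n)+c_i$. So $T_i$ eventually has period $q$ for $i\notin I$, and $S=\sum_{i\in I}T_i$ eventually satisfies $S(n+q)=S(n)+1$. Hence there is an $x$ such that $S(qm+x)>S(qm+x-1)$ for all large $m$.

By \eqref{eq:rise}, for every large $m$ there is an $i\in I$ such that $q$ divides $\kappa_i(qm+x)$. Now $\kappa_i(qm+x)=c_im+u_i$ with $u_i$ constant. The solutions $m$ of $q\mid c_im+u_i$ form at most one residue class, of density $\gcd(c_i,q)/q\le c_i/q$. These classes cover $\mathbb Z$, and $\sum c_i/q=1$. So each has density exactly $c_i/q=1/K_i$, and they are pairwise disjoint.

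For the converse we use the summands $\SM{0}{1,2,\ldots,p_i}$, which appear in \cite{IKT} for $p_i=q-1$ and, with $s=1$, for $p_i=q$. For $m\ge0$ and $0\le x<q$, the argument at $qm+x$ is $c_im+\max(x-p_i,0)$. If $c_i>0$, the value at $n$ is therefore the number of $m\ge0$ with $K_i\mid m$ and $qm\le n$. Let the covering classes be $\rho_i\bmod K_i$ with $0\le\rho_i<K_i$, and translate the $i$th summand by $q\rho_i$. The values of the summands with $c_i>0$ then add up to $C$. Each summand with $c_i=0$ has value 1 for $n\ge0$. If there are $d$ of these, we compensate by adding $qd$ to one $s_i$ with $c_i>0$.

\smallskip
(b) The implied constants below do not depend on $m$. Since $C(N(m)-a_{ij})=m+O(1)$,
\[
\kappa_i(N(m))=c_im-\beta w(m)+O(1).
\]
This is nonnegative for large $m$, so $c_i>0$. Put $y_i=T_i(N(m))$ and $\varepsilon_i=qy_i-\kappa_i(N(m))$. Lemma \ref{lem:C}(b) gives $\varepsilon_i>\beta w(y_i)$, while \eqref{eq:sum} gives $\sum\varepsilon_i=k\beta w(m)+O(1)$. So there is a constant $D$ such that, for all large $m$,
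\[
\sum_iw(y_i)\le kw(m)+D\qquad\text{and}\qquad y_i=m/K_i+O(w(m)).
\]

Fix $d\ge1$, take $m=2^Ld$, and let $L\to\infty$ along a subsequence on which each $w(y_i)$ has a constant value $b_i$. Then $y_i/2^L\to d/K_i$. The sums of $b_i$ elements of the closed set $\{0\}\cup\{2^j:j\in\mathbb Z\}$ of nonnegative reals form a closed set. Hence $d/K_i$ has a terminating binary expansion with at most $b_i$ ones. Extending $w$ to such numbers, we obtain
\[
\sum_iw(d/K_i)\le kw(d)+D\qquad\text{for every }d\ge1 .
\]
If the ones of $d$ are spaced widely enough, then $w(d/K_i)=w(d)\,w(1/K_i)$. Taking such a $d$ with $w(d)>D$ gives $\sum_iw(1/K_i)\le k$. So each $K_i$ is a power of 2.

\smallskip
(c) Arrange the $K_i$ in nondecreasing order, and choose disjoint classes $\rho_i\bmod K_i$ with $0\le\rho_i<K_i$ one at a time. This is possible because the earlier classes occupy $K_i\sum_{j<i}1/K_j<K_i$ residues modulo $K_i$. By \eqref{eq:kraft} the chosen classes partition $\mathbb Z$.

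Take the summand of Lemma \ref{lem:build} with modulus $K_i$ and translate it by $N(\rho_i)$. Since $N(K_iy)+N(\rho_i)=N(K_iy+\rho_i)$, its value counts the $m\equiv\rho_i\pmod{K_i}$ with $N(m)\le n$. These values add up to $C$. The last sentence of (c) holds because $K_i$ divides $q$, and $q\le(q/\beta)^2$ when $q\ge\beta^2$.
\end{proof}

For example, the classes $0\bmod2$, $1\bmod4$ and $3\bmod4$ give the 3-ary $(0,2)$-Conolly recursion $\langle0;1,2:2;4,5,6:8;10,11,12\rangle$.

\begin{corollary}\label{cor:exist}
An $(\alpha,\beta)$-Conolly recursion of some arity exists if and only if $\alpha$ is even, or $\beta=0$ and $\alpha>1$. Every $2$-ary one has $p_1=p_2=q/2$. If $0<\beta^2\le q$, then a $k$-ary one exists if and only if $2^{\lceil\log_2k\rceil}$ divides $q$.
\end{corollary}

\begin{proof}
The moduli are divisors of $q$ greater than 1 with reciprocal sum 1, and for $\beta>0$ they are powers of 2. When $\beta>0$ the largest is therefore a power of 2 that is at least $k$. This gives all the necessary conditions. Conversely, even $\alpha$ is covered by \cite[Theorem 4.1]{EIJRT}, and for $\beta=0$ we may use the $q$ classes modulo $q$. If $e=\lceil\log_2k\rceil$, then $2^e-k$ moduli $2^{e-1}$ together with $2k-2^e$ moduli $2^e$ satisfy \eqref{eq:kraft}.
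\end{proof}

\section{Bounding the Parameters}\label{sec:bound}

From now on $\beta>0$. We first prove the finiteness conjecture of \cite[Section 2]{EIJRT} in a stronger form. The hypothesis $\beta>0$ is necessary, by \cite[Theorem 5.1]{EIJRT}.

\begin{theorem}\label{thm:finite}
Let $\beta>0$, and let $K$ be the largest modulus of an $(\alpha,\beta)$-Conolly recursion. Then $k\le K\le q$, and every $s_i$ and $a_{ij}$ is at most
\[
6K(q+7\beta\log_2K).
\]
Hence there are only finitely many $(\alpha,\beta)$-Conolly recursions of all arities and orders together. They can be listed by a finite computation.
\end{theorem}

For $K\le(q/\beta)^2$ the bound is $O(Kq)$. In this range it is sharp up to a constant factor, since the construction of Section \ref{sec:exist} with $k=K$ has a parameter at least $N(K-1)+p$.

The starting point is that a recursion which holds for large $n$ must hold on both sides of a very long run.

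\begin{lemma}\label{lem:run}
Every $(\alpha,\beta)$-Conolly recursion has the following properties.
\begin{enumerate}
\item[(a)] Equation \eqref{eq:sum} holds for all $n\in\mathbb Z$, and exactly one $s_i$ is zero.
\item[(b)] Fix $i$. If $M=2^L\ge K_i$, $0\le u<G_L$, and $a_{ij}\le N(M)+u$ for all $j$, then $T_i(N(M-1)+u)\ge M/K_i$.
\item[(c)] $s_i<\max_ja_{ij}$ for each $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x$ and let $M=2^L$ be large. Since $G_L\to\infty$, the sum in \eqref{eq:echo} vanishes. Lemma \ref{lem:C}(c) then gives $T_i(N(M)+x)=M/K_i+T_i(x)$ and $C(N(M)+x)=M+C(x)$. So \eqref{eq:sum} at $N(M)+x$ implies \eqref{eq:sum} at $x$. At $x=0$ it reads $\sum C(-s_i)=1$. This proves (a).

Write $K_i=2^{e_i}$. For any $M=2^L\ge K_i$ and $0\le u<G_L$, equation \eqref{eq:echo} with $x=u-G_L$ becomes
\begin{equation}\label{eq:left}
\kappa_i(N(M-1)+u)=N(M/K_i-1)+u-e_i\beta-s_i+\sum_jC_M(a_{ij}-1-u).
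\end{equation}
Fix $u\ge0$ and let $L$ be large. The right side is then less than $N(M/K_i)$, so $T_i(N(M-1)+u)\le M/K_i$ for every $i$. These values add up to $M$, so equality holds for every $i$. Therefore
\[
s_i+e_i\beta\le u+\sum_jC(a_{ij}-1-u)\qquad\text{for all }u\ge0 .
\]
This inequality does not involve $M$. Under the hypothesis of (b) we may replace $C_M$ by $C$ in \eqref{eq:left}, and (b) follows. Taking $u=\max_ja_{ij}$ gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The inequalities $k\le K\le q$ follow from \eqref{eq:kraft}. Write $K=2^E$ and $a=\max a_{ij}$. Let $L\ge E$ be least such that $N(2^L)\ge a$, and put
\[
M=2^L,\qquad B=q+\beta L,\qquad Z=KB .
\]
By Lemma \ref{lem:run}(b) and \eqref{eq:sum},
\begin{equation}\label{eq:flat}
T_i=M/K_i\ \text{ on }W_M\qquad\text{for every }i.
\end{equation}
By Lemmas \ref{lem:kappa}(a) and \ref{lem:C}(b),
\begin{equation}\label{eq:grow}
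\kappa_i(n+\ell)-\kappa_i(n)\ge(\ell-Z)/K\qquad\text{for }1\le\ell\le N(M).
\end{equation}

We claim that $a\le5Z+G_L$. This is clear if $N(M-1)<5Z$, so assume $N(M-1)\ge5Z$. Let $2Z\le x\le4Z$. Comparing both $x$ and $N(M)+x$ with $N(M-1)$ by means of \eqref{eq:grow}, and using \eqref{eq:flat}, we get
\[
\kappa_i(x)<N(M/K_i),\qquad\kappa_i(N(M)+x)\ge N(M/K_i-1)+B\ge N(M/K_i).
\]
By \eqref{eq:echo} we also have $\kappa_i(N(M)+x)\ge N(M/K_i)+\kappa_i(x)$. Hence, by Lemma \ref{lem:C}(c),
\[
T_i(N(M)+x)\ge M/K_i+C\bigl(\max(\kappa_i(x),0)\bigr)\ge M/K_i+T_i(x).
\]
Summed over $i$, both ends equal $M+C(x)$. So for every $i$ and all $2Z\le x\le4Z$,
\begin{equation}\label{eq:copy}
\kappa_i(x)\ge0\qquad\text{and}\qquad T_i(N(M)+x)=M/K_i+T_i(x).
\end{equation}

By \eqref{eq:grow}, $\kappa_i(4Z)\ge\kappa_i(2Z)+B$. Both numbers lie in $[0,N(M/K_i))$, where the gaps of $P$ are at most $B$. So $T_i(x)>T_i(x-1)$ for some $x$ with $2Z<x\le4Z$. By \eqref{eq:copy}, $T_i$ also rises at $N(M)+x$. Put $y=T_i(x)-1<M/K_i$. Then \eqref{eq:rise} gives
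\[
\kappa_i(N(M)+x)=N(M/K_i+y)=N(M/K_i)+N(y)=N(M/K_i)+\kappa_i(x).
\]
So the sum in \eqref{eq:echo} vanishes, and $a_{ij}\le G_L+4Z$ for all $j$. This proves the claim.

As $G_L\le Z/2$, we have $a\le\frac{11}2K(q+\beta L)$. If $L>E$, the minimality of $L$ gives $q(2^{L-1}-1)<N(2^{L-1})<a\le\frac{11}2Kq(L+1)$. So in all cases
\begin{equation}\label{eq:L}
2^L<12K(L+1),\qquad\text{and hence}\qquad L\le7E .
\end{equation}
This gives the stated bound on $a$, and Lemma \ref{lem:run}(c) bounds the $s_i$.

It remains to test a candidate satisfying \eqref{eq:kraft} in finitely many steps. Choose a new $M=2^L$ with $G_L\ge\max(a,N(K))$. We claim that the candidate is $(\alpha,\beta)$-Conolly if and only if \eqref{eq:flat} holds and \eqref{eq:sum} holds on $[0,N(M))$. Necessity follows from Lemma \ref{lem:run}. Conversely, $T_i(n+N(K))\ge T_i(n)$, and $W_M$ has at least $N(K)$ elements. So \eqref{eq:flat} gives $T_i\le M/K_i$ before $N(M)$ and $T_i\ge M/K_i$ from $N(M-1)$ on. The sum in \eqref{eq:echo} vanishes for $x\ge0$, so every summand is $M$-regular, and Lemma \ref{lem:block} applies.
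\end{proof}

One might hope that \eqref{eq:kraft} is sufficient for every pair $(\alpha,\beta)$. The bound \eqref{eq:L} lets us show that it is not.

\begin{theorem}\label{thm:arity}
Let $\beta>0$. If there is a $k$-ary $(\alpha,\beta)$-Conolly recursion with $p_1=\cdots=p_k$, then $k=2^e$, where
\[
e<3q/\beta+3\log_2(7e+1)+6 .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:kraft}, every modulus equals $K=k=2^e$. We may assume that $e\ge6$ and $s_1=0$. Let $a$, $L$ and $M$ be as in the first paragraph of the preceding proof. We bound $\kappa_1(x)$ from both sides for $x=G_L-1$.

By \eqref{eq:flat} and Lemma \ref{lem:kappa}(c), $a_{1j}<G_L$. By \eqref{eq:flat} and \eqref{eq:left} with $u=0$, we have $e\beta\le\sum_jC(a_{1j}-1)$. Put $\Lambda=\lceil\log_2(L+1)\rceil$, so that $N(2^\Lambda)\ge\gamma+qL\ge G_L$. Lemma \ref{lem:C}(b) now gives
\begin{equation}\label{eq:low}
\kappa_1(x)\ge x+e\beta-\sum_j\bigl(C(x-a_{1j})+C(a_{1j}-1)\bigr)\ge e\beta-2q-2\beta\Lambda .
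\end{equation}

Next we show that $T_i(n)\le2M/K$ for $N(M)\le n<N(2M)$. Let $m=2^J-2M$ with $J$ large. Every $n-a_{ij}$ lies in $[0,N(2M))$, so $\kappa_i(N(m)+n)=N(m/K)+\kappa_i(n)$ by Lemma \ref{lem:C}(c). Lemma \ref{lem:C}(a) then gives $T_i(N(m)+n)\le m/K+T_i(n)$, and summing over $i$ shows that equality holds. On the other hand, the gap preceding $N(2^J/K)$ exceeds $\kappa_i(n)$ for large $J$. So $T_i(N(m)+n)\le2^J/K=m/K+2M/K$, and the assertion follows.

We have $x<\gamma+7eq\le N(K)$, by \eqref{eq:L} and $e\ge6$. So the assertion applies to $n=N(2M-K)+x$. Together with Lemma \ref{lem:kappa}(a) it gives
\[
N(2M/K-1)+\kappa_1(x)\le\kappa_1(n)<N(2M/K).
\]
Thus $\kappa_1(x)<G_{L+1-e}=q+\beta(L-e)$. Comparing with \eqref{eq:low}, we get $e<3q/\beta+2\Lambda+(L-e)$. By \eqref{eq:L}, $L-e<\log_2(12(L+1))$ and $L\le7e$, and the theorem follows.
\end{proof}

For $\alpha\le0$ we have $q\le2\beta$, and the theorem forces $e<36$. So if $e\ge36$ there is no $2^e$-ary $(0,2^{e-1})$-Conolly recursion of order $2^e-1$, although this order satisfies \eqref{eq:kraft}.

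\section{Characterizing the 2-ary Recursions}\label{sec:two}

For $k=2$ both the bound and the finite test can be made much sharper.

\begin{theorem}\label{thm:two}
Let $\beta>0$, and extend the $(\alpha,\beta)$-Conolly sequence by $A(n)=0$ for $n\le0$. A $2$-ary recursion is $(\alpha,\beta)$-Conolly if and only if
\begin{enumerate}
\item $p_1=p_2=\alpha/2+\beta$;
\item $A$ satisfies the recursion at every $n$ with $1\le A(n)\le12$; and
\item the two summands, evaluated on $A$, are equal at every $n$ with $A(n)=8$.
\end{enumerate}
Every such recursion has the form $\SEQ{0}{a_1,\ldots,a_p}{t}{b_1,\ldots,b_p}$ with
\[
a_j\le\alpha+4\beta-1,\qquad1\le t\le4\alpha+7\beta,\qquad b_j\le5\alpha+11\beta-1 .
\]
\end{theorem}

All three upper bounds are attained by the $(-2,3)$-Conolly recursion $\SEQ{0}{7,9}{13}{20,22}$ of Section \ref{sec:enum}.

By Corollary \ref{cor:exist} we may assume that both moduli are 2. Write $\kappa,\lambda$ for the arguments of the two summands and $T,U$ for their values. From here on $n_0$ denotes the onset of the second summand. By Lemma \ref{lem:kappa}(a),
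\begin{equation}\label{eq:mono}
T(n+q)\ge T(n),\qquad U(n+q)\ge U(n).
\end{equation}
So an upper bound for $T$ or $U$ on $q$ consecutive integers holds at all earlier integers, and a lower bound holds at all later ones. This applies to $W_m$ for every even $m$.

\begin{lemma}\label{lem:two}
Let $\SEQ{0}{a_1,\ldots,a_p}{t}{b_1,\ldots,b_p}$ be $(\alpha,\beta)$-Conolly. Then there is an $H=2^h$ with $h\in\{0,1,2\}$ such that both summands are $2H$-regular and, for all $j$,
\begin{equation}\label{eq:range}
N(H-1)<a_j<G_{h+1},\qquad t\le n_0\le N(H),\qquad b_j<n_0+G_{h+1}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:run}(a), $T+U=C$ on $\mathbb Z$. Define $y\ge1$ by $N(y-1)<\min_ja_j\le N(y)$. Then $T=C$ up to and including $N(y-1)$, whereas $\kappa(N(y))<N(y)$. So $N(y-1)<n_0\le N(y)$. Let $H=2^h$ be the least power of 2 with $H\ge y$.

For $0\le x<n_0$ we have $T(x)=C(x)\in[1,H]$, so $0\le\kappa(x)<N(H)$. By \eqref{eq:echo} and Lemma \ref{lem:C}(c), $T(N(2H)+x)\ge H+C(x)$. Therefore
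\begin{equation}\label{eq:U}
U(N(2H)+x)\le H\qquad(0\le x<n_0).
\end{equation}
Lemma \ref{lem:kappa}(c) now gives $b_j<n_0+G_{h+1}\le N(H)+Hq=N(2H)$. By Lemma \ref{lem:run}(b), $U\ge H$ on $W_{2H}$, and so $T\le H$ there. Lemma \ref{lem:kappa}(c), applied to the first summand, gives $a_j<G_{h+1}$. Then Lemma \ref{lem:run}(b) gives $T\ge H$ on $W_{2H}$. So $T=U=H$ on $W_{2H}$, and both summands are $2H$-regular by \eqref{eq:mono} and \eqref{eq:U}.

Suppose that $y<H$. Then $h\ge2$ and $b_j<N(H-1)+G_{h+1}=N(H)+\beta$. By Lemma \ref{lem:run}(b), we have $U\ge H/2$, and hence $T\le H/2$, on the last $G_h-\beta\ge q$ elements of $W_H$. Then \eqref{eq:mono} gives $y=T(N(y-1))\le H/2$, contrary to the choice of $H$. So $y=H$, which proves \eqref{eq:range}.

Finally, for $h\ge3$ we have $N(H-1)=(2^h-1)\gamma+(2^h-1-h)\beta>G_{h+1}$. So $h\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
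Conditions (2) and (3) together say that $T+U=C$ on $[0,N(12))$ and $T=U=4$ on $W_8$.

Suppose the recursion is $(\alpha,\beta)$-Conolly. Then (1) holds by Corollary \ref{cor:exist}, and (2) by Lemma \ref{lem:run}(a). The stated form and bounds follow from Lemmas \ref{lem:run}(a) and \ref{lem:two}, since $G_3=\alpha+4\beta$ and $N(4)=4\alpha+7\beta$. All parameters are thus at most $N(8)$, so Lemma \ref{lem:run}(b) gives (3).

Conversely, assume (1), (2) and (3). The identity at $n=0$ lets us assume that the first summand has $s=0$. By \eqref{eq:mono}, $T$ and $U$ are at most 4 before $N(8)$ and at least 4 from $N(7)$ on. So the first summand is 8-regular. Since $C(N(4))=5$, we have $n_0\le N(4)$.

For $0\le x<n_0$, Lemma \ref{lem:block} gives $T(N(8)+x)=4+T(x)=4+C(x)$. As $N(8)+x<N(12)$, it follows that $U(N(8)+x)=4$. So the second summand is 8-regular as well, and Lemma \ref{lem:block} completes the proof.
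\end{proof}

\section{Enumerating the Recursions of Orders 1 and 2}\label{sec:enum}

We now settle the two conjectured lists of \cite{EIJRT}. As in that paper, a set in place of a parameter means that any of its elements may be chosen.

\begin{theorem}\label{thm:enum}
Let $\beta>0$. The only $2$-ary $(\alpha,\beta)$-Conolly recursions of order $1$ are $\SEQ{0}{1}{1}{2}$ and $\SEQ{0}{2}{3}{5}$, both with $(\alpha,\beta)=(0,1)$. There are exactly $181$ of order $2$. They are obtained by combining a first and a second summand from one row of Table \ref{tab:list}.
\end{theorem}

\begin{table}[ht]
\small
\caption{All 2-ary recursions of order 2 with $\beta>0$}\label{tab:list}
\begin{tabular}{c|l|l|r}
$(\alpha,\beta)$&First summand&Second summand&Number\\ \hline
$(2,1)$&$\SM{0}{\{1,2\},\{2,3\}}$&$\SM{1}{1,2}$, $\SM{2}{1,\{5,6\}}$,&36\\
&&$\SM{2}{2,\{4,5\}}$, $\SM{3}{\{4,5\},\{5,6\}}$&\\
$(2,1)$&$\SM{0}{1,1}$&$\SM{1}{2,2}$&1\\ \hline
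$(0,2)$&$\SM{0}{\{1,2\},\{2,3\}}$&$\SM{1}{1,4}$, $\SM{2}{\{3,4\},\{4,5\}}$&20\\
$(0,2)$&$\SM{0}{\{3,4\},\{4,5\}}$&$\SM{4}{3,10}$, $\SM{6}{\{9,10\},\{10,11\}}$&20\\ \hline
$(-2,3)$&$\SM{0}{1,3}$&$\SM{1}{2,4}$&1\\
$(-2,3)$&$\SM{0}{\{2,3,4\},\{4,5,6\}}$&$\SM{3}{\{2,3\},9}$, $\SM{5}{\{7,8,9\},\{9,10,11\}}$&99\\
$(-2,3)$&$\SM{0}{2,3}$&$\SM{3}{4,\{7,8,9\}}$&3\\
$(-2,3)$&$\SM{0}{7,9}$&$\SM{13}{20,22}$&1
\end{tabular}
\end{table}

All rows but the last make up the list in \cite[Conjecture 5.1]{EIJRT}. The last has $t=13$, outside the range $t\le10$ examined there.

\begin{proof}
By Lemma \ref{lem:two}, Lemma \ref{lem:block} and \eqref{eq:mono}, a recursion $\SEQ{0}{a_1,\ldots,a_p}{t}{b_1,\ldots,b_p}$ with $p=q/2$ is $(\alpha,\beta)$-Conolly if and only if, for some $H=2^h\le4$, it satisfies \eqref{eq:range} and the following two conditions.
\begin{enumerate}
\item[(I)] $N(H-1)\le\kappa(n)<N(H)$ for $n\in W_{2H}$.
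\item[(II)] $U=C-T$ on $[0,N(2H-1)]$, and $N(H-1)\le\lambda(n)<N(H)$ for $N(2H-1)\le n<N(2H)+n_0$.
\end{enumerate}
These are easy to check by hand, because $\lambda(n)-\lambda(n-1)=1-\#\{j:n\in P+b_j\}$, and similarly for $\kappa$.

Call a first summand satisfying (I) \emph{plain} if $T=C_H$ on $[0,N(2H))$, and \emph{exceptional} otherwise. For a plain summand, (II) forces $n_0=N(H)$ and $\lambda(N(2H-1))\ge N(H-1)$. Since $N(2H-1)=N(H)+N(H-1)$, the argument $\lambda$ must then rise at every point of $[N(H),N(2H-1)]$. Thus
\begin{equation}\label{eq:b}
b_j<N(H)+G_{h+1}\qquad\text{and}\qquad(P+b_j)\cap[N(H),N(2H-1)]=\varnothing,
\end{equation}
and $t$ is determined by $\lambda(N(H))=0$.

\smallskip
\emph{Order 1.} Here $(\alpha,\beta)=(0,1)$, $P=\{0,1,3,4,7,\ldots\}$ and $G_L=L+1$. By \eqref{eq:range}, either $h=0$ and $a_1=1$, or $h=1$ and $a_1=2$. As $\kappa$ is nondecreasing, the first summand is plain. Then \eqref{eq:b} gives $(t,b_1)=(1,2)$ and $(3,5)$ respectively. Both recursions are $(0,1)$-Conolly \cite[Theorem 3.1]{EIJRT}.

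\smallskip
\emph{Order 2.} Here $q=4$, and there are three pairs $(\alpha,\beta)$:
\begin{align*}
(2,1):&\quad G_L=3+L,&P&=\{0,3,7,10,15,\ldots\};\\
(0,2):&\quad G_L=2+2L,&P&=\{0,2,6,8,14,16,20,\ldots\};\\
(-2,3):&\quad G_L=1+3L,&P&=\{0,1,5,6,13,14,18,19,29,\ldots\}.
\end{align*}
Table \ref{tab:first} sorts all pairs $a_1\le a_2$ allowed by \eqref{eq:range}. An entry $S^2\,[n]$ means that every pair with both members in $S$ violates the indicated condition at the integer $n$. The other pairs satisfy (I), and they are classified by evaluating $\kappa$ on $[0,N(2H))$.

\begin{table}[ht]
\small
\caption{First summands}\label{tab:first}
\begin{tabular}{c|c|c|l|l|l}
$(\alpha,\beta)$&$h$&Range&Fail (I)&Exceptional&Plain\\ \hline
$(2,1)$&0&$[1,3]$&$\{3\}^2\,[5]$&$(1,1)$&$\{1,2\}\times\{2,3\}$\\
&1&$\{4\}$&$\{4\}^2\,[13]$&&\\ \hline
$(0,2)$&0&$[1,3]$&$\{1\}^2\,[3]$, $\{3\}^2\,[2]$&&$\{1,2\}\times\{2,3\}$\\
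&1&$[3,5]$&$\{5\}^2\,[10]$&$(3,3)$&$\{3,4\}\times\{4,5\}$\\ \hline
$(-2,3)$&0&$[1,3]$&$\{1,2\}^2\,[3]$, $\{2,3\}^2\,[1]$&&$(1,3)$\\
&1&$[2,6]$&$\{2\}^2\,[8]$, $\{5,6\}^2\,[9]$&$(2,3),(3,3)$&$\{2,3,4\}\times\{4,5,6\}$\\
&2&$[7,9]$&$\{8,9\}^2\,[25]$&$(7,7),(7,8)$&$(7,9)$
\end{tabular}
\end{table}

For the plain summands, Table \ref{tab:second} lists the $b_j$ allowed by \eqref{eq:b} and the pairs that violate (II). Evaluating $\lambda$ shows that all the remaining pairs satisfy (II). They are the ones in the corresponding rows of Table \ref{tab:list}.

\begin{table}[ht]
\small
\caption{Second summands for a plain first summand}\label{tab:second}
\begin{tabular}{c|c|l|l}
$(\alpha,\beta)$&$h$&Allowed $b_j$&Fail (II)\\ \hline
$(2,1)$&0&$1,2,4,5,6$&$\{1,4\}^2\,[4]$, $\{2,6\}^2\,[8]$\\ \hline
$(0,2)$&0&$1,3,4,5$&$\{1,3\}^2\,[3]$, $\{1,5\}^2\,[6]$\\
&1&$3,9,10,11$&$\{3,9\}^2\,[9]$, $\{3,11\}^2\,[16]$\\ \hline
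$(-2,3)$&0&$2,3,4$&$\{2,3\}^2\,[4]$, $\{3,4\}^2\,[2]$\\
&1&$2,3,7,8,9,10,11$&$\{2,3,7,8\}^2\,[9]$, $\{2,3,10,11\}^2\,[14]$\\
&2&$20,21,22$&$\{20,21\}^2\,[22]$, $\{21,22\}^2\,[38]$
\end{tabular}
\end{table}

We display the check for the new recursion. For $(a_1,a_2)=(7,9)$ we have $\kappa(n)=n$ for $n\le6$, and
\[
\kappa(7),\ldots,\kappa(28)=6,6,6,6,7,7,7,7,7,8,9,10,11,11,11,11,11,12,12,12,12,12 .
\]
So $T=C_4$ on $[0,28]$. The second summand is the first translated by $13=N(4)$. Hence $U(n)=C_4(n-13)$ for $n<42$, and (I) and (II) hold.

It remains to treat the exceptional summands. In each case we compute $U=C-T$.

Case 1: $(\alpha,\beta)=(2,1)$ and $(a_1,a_2)=(1,1)$. Here $U(0),\ldots,U(3)=0,1,0,1$. So $\lambda(1)=0$ and $\lambda$ falls at 2. This forces $b_1=b_2=2$ and $t=1$, and this summand satisfies (II).

Case 2: $(\alpha,\beta)=(0,2)$ and $(a_1,a_2)=(3,3)$. Here $U(2),\ldots,U(8)=0,1,0,1,1,1,2$. Since $\lambda$ falls at 4, both $b_j$ lie in $\{2,4\}$. Since it rises at 8, neither is 2. But then $\lambda$ falls from $\lambda(5)=0$ to $\lambda(6)=-1$, contradicting $U(6)=1$.

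Case 3: $(\alpha,\beta)=(-2,3)$ and $(a_1,a_2)=(2,3)$. Here $U(2),\ldots,U(6)=0,1,1,1,2$, so $\lambda(2),\ldots,\lambda(6)=-1,0,0,0,1$. We have $b_j<10$, and $P+b_j$ avoids 3 and 6. So $b_j\in\{4,7,8,9\}$, exactly one $b_j$ is 4, and $t=3$. All three choices satisfy (II).

Case 4: $(\alpha,\beta)=(-2,3)$ and $(a_1,a_2)=(3,3)$. Here $U(3),\ldots,U(6)=0,1,1,2$, so $\lambda(3),\ldots,\lambda(6)=-1,0,0,1$. Then some $P+b_j$ contains 5 but neither 4 nor 6. This is impossible, as the elements of $P$ come in adjacent pairs.

Case 5: $(\alpha,\beta)=(-2,3)$ and $(a_1,a_2)=(7,7)$ or $(7,8)$. Here $U(8)>0=U(12)$, contradicting \eqref{eq:mono}.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

Theorem \ref{thm:exist} determines all possible orders when $\beta=0$ or $q\ge\beta^2$. For each $\beta$ this leaves only finitely many $\alpha$. For those pairs Theorem \ref{thm:finite} decides existence by a finite computation, but we have no closed-form criterion when some modulus exceeds $(q/\beta)^2$.

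The gap is already visible for recursions with $p_1=\cdots=p_k$. Among the powers of 2 dividing $q$, every arity $k$ with $2\le k\le(q/\beta)^2$ occurs, while Theorem \ref{thm:arity} bounds $k$ by $2^{O(q/\beta)}$. It would be interesting to know whether the true threshold is polynomial or exponential in $q/\beta$.

It would also be useful to have a version of Lemma \ref{lem:two} for higher arity. Is there an absolute constant $c$ such that, for $\beta>0$, all summands of an $(\alpha,\beta)$-Conolly recursion with largest modulus $K$ are $2^cK$-regular? A positive answer would give a short test like that of Theorem \ref{thm:two} in every arity.

\begin{thebibliography}{9}

\bibitem{Con} B. W. Conolly, Meta-Fibonacci sequences, in S. Vajda, \emph{Fibonacci \& Lucas Numbers, and the Golden Section}, Ellis Horwood, 1989.

\bibitem{EIJRT} A. Erickson, A. Isgur, B. W. Jackson, F. Ruskey, and S. M. Tanny, Nested recurrence relations with Conolly-like solutions, \emph{SIAM J. Discrete Math.} 26 (2012), 206--238. Our numbering follows arXiv:1509.02613.

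\bibitem{IKRT} A. Isgur, V. Kuznetsov, M. Rahman, and S. Tanny, Nested recursions, simultaneous parameters and tree superpositions, \emph{Electron. J. Combin.} 21(1) (2014), P1.49.

\bibitem{IKT} A. Isgur, V. Kuznetsov, and S. M. Tanny, Nested recursions with ceiling function solutions, \emph{J. Difference Equ. Appl.} 18 (2012); arXiv:1204.6714.

\bibitem{JR} B. Jackson and F. Ruskey, Meta-Fibonacci sequences, binary trees and extremal compact codes, \emph{Electron. J. Combin.} 13 (2006), R26.

\bibitem{RD} F. Ruskey and C. Deugau, The combinatorics of certain $k$-ary meta-Fibonacci sequences, \emph{J. Integer Sequences} 12 (2009), Article 09.4.3.

\end{thebibliography}

\end{document}
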